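\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{examp}[theo]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\|#1\|}

\begin{document}
\title{On the number of parity checks needed for iterative
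decoding of all correctable erasure patterns of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hollmann and Tolhuizen asked for the minimum size $F(r,m)$ of a generic
$(r,m)$-erasure correcting set. This is the least number of parity checks
with which iterative decoding of the Hamming code of codimension $r$
resolves all correctable patterns of at most $m$ erasures. Random coding
gives $F(r,m)\le 2^mr$. When $m$ is a fixed fraction of $r$, the published
lower bounds are only of order $2^m$.

We show that in this range random coding is optimal up to a factor
$O((\log r)^2)$. More generally, we prove that
$F(r,m)\ge c\,2^m\ell/(\log\ell)^2$, where $\ell=\min(m,r-m)$ and $c>0$ is
an absolute constant. First we derive some correlation inequalities for the
values that a random linear map misses on a given set. Then we remove the
additive structure of a small generic set by passing to a quotient space,
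using the polynomial Freiman--Ruzsa theorem. From this we obtain a
correctable stopping set of size $m$. Finally we discuss what remains open.
\end{abstract}

\section{Introduction}

This paper concerns the number of parity checks that an iterative erasure
decoder needs. Such a decoder repeatedly looks for a check that involves
exactly one erased position, and fills in that position. It halts when the
remaining erasures form a \emph{stopping set} \cite{Di}. A pattern of
erasures is \emph{correctable} if it does not contain the support of a
nonzero codeword, so that an optimal decoder would resolve it. A correctable
pattern may well be a stopping set, and redundant checks are added to
prevent this \cite{SV,WA}.

Hollmann and Tolhuizen \cite{HT1} studied recipes for adding checks that
work for all codes at once. A set $\cA\subseteq\F_2^r$ is \emph{generic
$(r,m)$-erasure correcting} if, for every parity check matrix $H$ with $r$
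independent rows, the checks $\ba H$ with $\ba\in\cA$ resolve all
correctable patterns of at most $m$ erasures. They showed that it suffices
to test this on the Hamming code, and they raised the problem of determining
the minimum size $F(r,m)$ of such a set.

In \cite{HT1} it is shown that $F(r,r)=2^{r-1}$, and sets of size
$\sum_{i<m}\binom{r-1}{i}$ are constructed. A random-coding argument in
\cite{HT2} gives an upper bound of about $2^mr\ln2$. Ahlswede and Aydinian
\cite{AA} refined this slightly, and proved that
\[
F(r,m)\ge\max\bigl\{2^{m-1}+r-m,\ 2^{\lfloor m/2\rfloor-1}(r-m+2)\bigr\}
\]
for $4\le m<r$. For codes of positive rate and relative distance, the
relevant values of $m$ are proportional to $r$. There these lower bounds are
asymptotic to the trivial bound $2^{m-1}$, and they leave a gap of order $r$.

Our aim is to show that nearly all of the factor $r$ in the random-coding
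bound is necessary. With $\ell=\min(m,r-m)\ge2$, we prove that
\begin{equation}\label{main}
c\,\frac{2^m\,\ell}{(\log \ell)^2}\ \le\ F(r,m)\ \le\ 2^m r
\end{equation}
for an absolute constant $c>0$. So if $\delta r\le m\le(1-\delta)r$ for a
fixed $\delta>0$, then
\[
\log_2F(r,m)=m+\log_2 r-O(\log\log r).
\]
We do not remove the last logarithmic factors. The bounds (\ref{main}) also
stay far apart if $m$ or $r-m$ is much smaller than $r$.

After Section~\ref{Sdef}, which contains notation and definitions, the
problem reads as follows. Given a small set $\cA$, we must find a linear map
onto $\F_2^m$ such that the values missed by $\cA$, which we call
\emph{holes}, span $\F_2^m$. A set of $K2^m$ random points leaves a fraction
of about $e^{-K}$ of holes, and for an arbitrary set a similar lower bound
holds on average over the map. The difficulty is that the holes may all lie
in a hyperplane that depends on the map.

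In Section~\ref{Sholes} we compare the probability that $q$ independent
random values are holes with the probability that $q$ random values with sum
$\zero$ are holes. For a generic set, the second is at least about twice the
first. We show that the difference comes from subsets of $\cA$ with sum
$\zero$ and at least $q$ elements. In Section~\ref{Szero} we show that such
subsets are rare, unless $\cA$ shrinks considerably when a small subspace is
factored out. In Section~\ref{Squot} we factor out a subspace after which no
further gain of this kind is possible. These results are combined in
Section~\ref{Sopt}. Some open questions are collected in
Section~\ref{Sconc}.

We use two results from additive combinatorics without proof: the
Balog--Szemer\'edi--Gowers theorem, and the polynomial Freiman--Ruzsa
theorem of Gowers, Green, Manners and Tao \cite{GGMT}. The choice of a
best subspace in Section~\ref{Squot} is modelled on the spreadness arguments
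of \cite{ALWZ,KZ}. The device of exposing one linear function at a time,
used in Section~\ref{Sholes}, also underlies the correlation inequality for
multilinear varieties in \cite{Lov}.

\section{Notations and definitions}\label{Sdef}

All vector spaces are binary and finite, vectors are written in boldface,
and logarithms have base~2. We write $\spn{Y}$ for the span of a set $Y$ and
$\Sigma Y$ for the sum of its elements. If $Q$ is a subspace, then $Y/Q$ is
the image of $Y$ in the quotient space, without multiplicities. The integer
$m$ is fixed, and sets are measured by
\[
\nrm{Y}=|Y|/2^m .
\]

It is shown in \cite[Section 3]{HT1} that $\cA\subseteq\F_2^r$ is generic
$(r,m)$-erasure correcting if and only if for every $r\times m$ matrix $M$
of rank $m$, some $\ba M$ with $\ba\in\cA$ has weight one. For brevity, we
call such a set \emph{generic}.

\begin{defi}
Let $\cA$ be a subset of a vector space $V$ and let $M:V\to\F_2^m$ be
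linear. A \emph{hole} of $M$ is an element of $\F_2^m\setminus M(\cA)$.
\end{defi}

The following reformulation is \cite[Proposition 3]{AA}. It does not refer
to a basis of $V$, so it lets us speak of generic subsets of any space of
dimension at least $m$.

\begin{prop}\label{holes}
A set $\cA\subseteq V$ is generic if and only if, for every surjective
linear map $M:V\to\F_2^m$, the holes of $M$ lie in a hyperplane through
$\zero$.
\end{prop}
\begin{proof}
The set is not generic precisely when all unit vectors are holes of some
surjective $M$. If the holes of $M$ contain a basis, then we reach this
situation by composing $M$ with an invertible map.
\end{proof}

\begin{cor}\label{quot}
If $\cA\subseteq V$ is generic, then $|\cA|\ge2^{m-1}$, and $\cA/Q$ is
generic in $V/Q$ for every subspace $Q$ with $\dim V/Q\ge m$.
\end{cor}
\begin{proof}
A surjective map has at most $2^{m-1}$ holes. A surjective map on $V/Q$
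induces a surjective map on $V$ with the same holes.
\end{proof}

\begin{examp}
Let $U_0\subset U\subseteq V$ be subspaces of dimensions $m-1$ and $m$, and
suppose that $\cA$ contains $U\setminus U_0$. If $M$ is injective on $U$,
then all holes lie in the hyperplane $M(U_0)$. So $2^{m-1}$ points already
deal with more than a quarter of all maps, and we cannot simply choose $M$
at random. On the other hand, factoring out one nonzero vector of $U_0$
halves the size of this part of $\cA$.
\end{examp}

\section{Holes of a random linear map}\label{Sholes}

In this section $\cA$ is any subset of an $r$-dimensional space $V$, with
$r\ge m\ge3$, and $q\ge4$ is an even integer. Let $T=\F_2^q$, with unit
vectors $\be_1,\dots,\be_q$ and all-one vector $\one$. We work in
$V\oplus T$, and write $\pi$ for the projection onto $V$. Put
\[
\cB=\{\ba+\be_i\mid \ba\in\cA,\ 1\le i\le q\}.
\]
We say that $\ba+\be_i$ has \emph{type} $i$. Let $\sigma$ be the linear
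function that vanishes on $V$ and equals $1$ on each $\be_i$. Vectors and
subspaces in the kernel of $\sigma$ are called \emph{even}. Note that
$\sigma=1$ on $\cB$.

Let $L=(f_1,\dots,f_m)$ be a uniformly random linear map from $V\oplus T$ to
$\F_2^m$. Let $\cH$ be the event that $\zero\notin L(\cB)$, that is, that
$L(\be_1),\dots,L(\be_q)$ are all holes of the restriction of $L$ to $V$.
For a subspace $S$ of $V\oplus T$, let $P_S$ denote probability conditional
on $L(S)=\{\zero\}$, and put
\[
p(S)=P_S(\cH).
\]
We write $p(0)$ if $S$ is the zero space, and $p_\cA$ if the set needs to be
specified. For a subspace $Q$ of $V$ we have $p_\cA(Q)=p_{\cA/Q}(0)$.
Finally, for $j=1,2$ let
\[
N_j=\{\bb\in\cB\mid f_1(\bb)=\dots=f_{m-j}(\bb)=0\}.
\]
So $N_1\subseteq N_2$, and $\cH$ holds if and only if $f_m=1$ on $N_1$.

Two simple facts will be used repeatedly. First, $P_S$ and $\cH$ are
invariant under composing $L$ with an invertible map of $\F_2^m$; we refer
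to this as \emph{symmetry}. Second, linear systems with the same left-hand
sides have equally many solutions whenever they are solvable. So changing
the right-hand sides to those of a solvable system never lowers the number
of solutions.

\begin{lem}\label{jensen}
We have $p(0)\ge2^{-2q\nrm{\cA}}$.
\end{lem}
\begin{proof}
Given $f_1,\dots,f_{m-1}$, the system ``$f_m=1$ on $N_1$'' has the solution
$\sigma$, so it holds with probability at least $2^{-|N_1|}$. The expected
size of $N_1$ is $2q\nrm{\cA}$. Now apply Jensen's inequality.
\end{proof}

The next proposition is where the generic property enters.

\begin{prop}\label{signal}
If $\cA$ is generic, then $p(\spn{\one})\ge2\,(p(0)-2^{m-r})$.
\end{prop}
\begin{proof}
For a linear map $M:V\to\F_2^m$ and $\bh\in\F_2^m$, put
$\phi_M(\bh)=2^{-m}\sum_\bx(-1)^{\bx\cdot\bh}$, where $\bx$ runs over the
holes of $M$. With $M$ uniformly random,
\[
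p(0)=\mathbb{E}\,\phi_M(\zero)^q,\qquad
p(\spn{\one})=\mathbb{E}\sum_{\bh}\phi_M(\bh)^q .
\]
All terms are nonnegative, as $q$ is even. If $M$ is surjective, then
$\phi_M(\bh)=\phi_M(\zero)$ for some $\bh\ne\zero$, by
Proposition~\ref{holes}. The probability that $M$ is not surjective is less
than $2^{m-r}$.
\end{proof}

We now compare the numbers $p(S)$ for different $S$. Let
$\bu=(0,\dots,0,1)\in\F_2^m$.

\begin{lem}\label{lift}
Let $S$ be an even subspace, let $\bw\notin S$ be an even vector, and put
$S'=S+\spn{\bw}$. Then
\[
P_{S'}\bigl(\cH\text{ and }\bw\notin S+\spn{N_1}\bigr)\ \le\ p(S)\ \le\ p(S').
\]
\end{lem}
\begin{proof}
By symmetry, $p(S)$ is a convex combination of $p(S')$ and
$P_S(\cH\mid L(\bw)=\bu)$. So it suffices to show that the latter
probability equals the left-hand side, which is at most $p(S')$.

Fix $f_1,\dots,f_{m-1}$ vanishing on $S'$, and consider the system
\[
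f_m=0\text{ on }S,\qquad f_m=1\text{ on }N_1,\qquad f_m(\bw)=\beta .
\]
For $\beta=0$ it has the solution $\sigma$. For $\beta=1$ it is solvable if
and only if some linear function, namely $f_m+\sigma$, vanishes on
$S+\spn{N_1}$ but not at $\bw$. So the number of solutions for $\beta=1$
equals that for $\beta=0$ if $\bw\notin S+\spn{N_1}$, and is zero otherwise.
\end{proof}

The following inequality says that prescribing the difference of two holes
to be $L(\bz)$ helps no more than factoring out $\bz$.

\begin{lem}\label{leaf}
Let $i\ne j$. Let $S$ be an even subspace on which the $j$-th coordinate of
$T$ vanishes, and let $\bz\in V\setminus S$. Then
\[
p\bigl(S+\spn{\bz+\be_i+\be_j}\bigr)\le p\bigl(S+\spn{\bz}\bigr).
\]
\end{lem}
\begin{proof}
Put $\by=\be_i+\be_j$. The vectors $\by$ and $\bz$ are independent modulo
$S$, so $L(\by)$ is uniformly distributed on both sides of the inequality.
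Given $L(\by)=\zero$, the two sides agree. By symmetry it remains to
consider $L(\by)=\bu$.

Fix $f_1,\dots,f_{m-1}$ vanishing on $S$, $\by$ and $\bz$. We have to
compare the numbers of solutions of
\[
f_m=0\text{ on }S,\qquad f_m=1\text{ on }N_1,\qquad f_m(\by)=1,\qquad
f_m(\bz)=\beta
\]
for $\beta=1$ (the left side) and $\beta=0$ (the right side). If $N_1$
contains some $\ba+\be_j$, then it also contains $\ba+\be_i$, and neither
system is solvable. Otherwise, the sum of $\sigma$ and the $j$-th coordinate
function of $T$ is a solution for $\beta=0$.
\end{proof}

To apply Lemma~\ref{lift}, we need to describe the relations that put $\bw$
in $S+\spn{N_1}$.

\begin{defi}
An even subspace $S$ is \emph{admissible} if $S\cap T=\{\zero,\one\}$. It
is \emph{anchored} if moreover it meets $V+\be_1+\be_j$ for every $j$. For
admissible $S$, let $S^-$ be the subspace of $S$ on which the $q$-th
coordinate of $T$ vanishes; thus $S=S^-\oplus\spn{\one}$.

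An \emph{$S$-circuit} is a set $R\subseteq\cB$ with
$\Sigma R\in S\setminus S^-$ such that no nonempty proper subset $R'$ of
even size has $\pi(\Sigma R')\in\pi(S)$. For such $R$ we put
$S_R=S+\spn{\bb+\bb'\mid\bb,\bb'\in R}$.
\end{defi}

\begin{lem}\label{convert}
If $S$ is anchored, then $p(S^-)\le p(\pi(S))$ and
$\dim\pi(S)=\dim S-1$.
\end{lem}
\begin{proof}
For $2\le j\le q-1$, choose $\bz_j\in V$ with
$\bw_j=\bz_j+\be_1+\be_j\in S$. Then
$S^-=(S\cap V)+\spn{\bw_2,\dots,\bw_{q-1}}$. As $S^-\cap T=\{\zero\}$, the
map $\pi$ is a bijection from $S^-$ onto $\pi(S)$. In particular, the
$\bz_j$ are independent modulo $S\cap V$. So Lemma~\ref{leaf} allows us to
replace $\bw_j$ by $\bz_j$, for $j=2,\dots,q-1$ in turn, without decreasing
$p$. The result is $\pi(S)$.
\end{proof}

We call $L$ \emph{exceptional} if $f_1,\dots,f_{m-2}$ all vanish at some
even vector of $T\setminus\{\zero,\one\}$. For admissible $S$, we have
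\begin{equation}\label{exc}
P_S(L\text{ is exceptional})\le2^{q+2-m}.
\end{equation}

\begin{lem}\label{circ}
Let $S$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that $L$ vanishes on $S$ and is not exceptional. Then
every $R\subseteq N_2$ with $\Sigma R\in S\setminus S^-$ contains an
$S$-circuit.
\item[(ii)] Let $R$ be an $S$-circuit of size $t$. Then $t$ is even, and
$S_R$ is admissible of dimension $\dim S+t-2$. If $S$ is anchored, then so
is $S_R$. If $\pi(\Sigma R)=\zero$, then $t\ge q$ and $S_R$ is anchored. If
$t\ge4$, then $\pi$ is injective on $R$.
\item[(iii)] For an $S$-circuit $R$ of size $t$, we have
\[
P_S(\cH\text{ and }R\subseteq N_2)\le2\cdot3^t\,2^{-m(t-1)}\,p(S_R).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume that $R$ is minimal with the stated property. Suppose that
a nonempty proper subset $R'$ of even size has $\pi(\Sigma R')\in\pi(S)$.
Then $\Sigma R'\in S+\by$ for an even $\by\in T$, and $f_1,\dots,f_{m-2}$
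vanish at $\by$. Hence $\by\in\{\zero,\one\}$, and so $\Sigma R'\in S$. Now
one of $R'$ and $R\setminus R'$ has its sum in $S\setminus S^-$, which
contradicts minimality.

(ii) As $\sigma(\Sigma R)=0$, the size $t$ is even. The elements of $S_R$
are the vectors in $S+\Sigma R'$, for subsets $R'\subseteq R$ of even size.
Such a coset meets $T$ only if $\pi(\Sigma R')\in\pi(S)$, that is, only if
$R'$ is empty or equal to $R$. In those two cases the coset is $S$. This
gives the admissibility and the dimension. Since $S\subseteq S_R$, the
property of being anchored is inherited. If $\pi(\Sigma R)=\zero$, then
$\Sigma R=\one$, so all $q$ types occur in $R$. The last claim follows by
considering subsets of size two.

(iii) If $\cH$ holds and $R\subseteq N_2$, then there are at most three
possible values for each $L(\bb)$ with $\bb\in R$. Fix one of the $3^t$
choices. Given the other coordinates, the event under consideration is a
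linear system for $f_m$. If we change the prescribed values of $f_m$ on $R$
to~$1$, then this system has the solution $\sigma$, so the probability does
not decrease. We then do the same for $f_{m-1}$. So it suffices to bound the
probability that $\cH$ holds and $L=(0,\dots,0,1,1)$ on all of $R$. By (ii)
and symmetry, this probability equals
$2^{-m(t-2)}p(S_R)/(2^m-1)$.
\end{proof}

\section{Zero-sum subsets}\label{Szero}

Here we show that a set that does not shrink much in any quotient has few
subsets with sum $\zero$. Let $E(Y)$ be the number of quadruples in $Y^4$
with sum $\zero$. Note that $E(Y)\le|Y|^3$.

The Balog--Szemer\'edi--Gowers theorem (see \cite[Section 2.5]{TV}) states
that if $E(Y)\ge|Y|^3/D$ with $D\ge2$, then some $Y'\subseteq Y$ satisfies
$|Y'|\ge D^{-C}|Y|$ and $|Y'+Y'|\le D^C|Y'|$, where $C$ is an absolute
constant. The polynomial Freiman--Ruzsa theorem \cite{GGMT} states that a
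nonempty subset $Y'$ of a binary vector space with $|Y'+Y'|\le D'|Y'|$ is
covered by at most $2(D')^{12}$ cosets of a subspace of size at most $|Y'|$.
Together they give the following.

\begin{theo}\label{pfr}
There is an absolute constant $C_0$ with the following property. If $Y$ is
nonempty, $D\ge2$ and $E(Y)\ge|Y|^3/D$, then some coset of a subspace $U$
with $|U|\le|Y|$ contains at least $D^{-C_0}|Y|$ points of $Y$.
\end{theo}

We put $C_1=7(13C_0+5)$.

\begin{prop}\label{tuples}
Let $K\ge2$, $1/K\le\eps\le1$ and $m\ge K/\eps$. Suppose that
$\cA\subseteq V$ satisfies $\nrm{\cA}\le K$ and
\begin{equation}\label{noshrink}
\nrm{\cA}-\nrm{\cA/Q}\le\eps\dim Q\qquad\text{for all subspaces }Q\text{ of }V.
\end{equation}
Then for all $t\ge4$ and $X\subseteq\cA$, the number of tuples
$(\ba_1,\dots,\ba_t)\in X\times\cA^{t-1}$ with sum $\zero$ is at most
\[
2^{m(t-1)}\Bigl(\nrm{X}\,(C_1\eps t\log K)^{t-2}+K^{-t}\Bigr).
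\]
\end{prop}
\begin{proof}
Put $\Delta=K^{(13C_0+5)t}$, so that $C_1\eps t\log K=7\eps\log\Delta$.
There are at most $|X||\cA|^{t-2}$ tuples, so we may assume that
$7\eps\log\Delta<K$. Then $m>7\log\Delta$.

We split off pieces $\cA_1,\cA_2,\dots,\cA_J$ from $\cA$ as follows.
Suppose that the remaining set $Y$ has $E(Y)\ge K^{-12t}2^{3m}$. Then
$|Y|\ge K^{-4t}2^m$ and $E(Y)\ge|Y|^3/K^{13t}$. By Theorem~\ref{pfr}, we can
split off a piece $\cA_l$ that lies in a coset of a subspace $U_l$, with
\[
K2^m/\Delta\le|\cA_l|\le|U_l|\le K2^m .
\]
The process stops after $J\le\Delta$ steps, and leaves a set $\cA_0$ with
$E(\cA_0)<K^{-12t}2^{3m}$. For $l,l'\ge1$, call $l'$ \emph{close} to $l$ if
$|U_l\cap U_{l'}|\ge2^m/\Delta^3$; in particular $l$ is close to itself. We
distinguish three kinds of tuples with sum $\zero$.

(i): Some entry lies in $\cA_0$.

\noindent
By the Fourier transform and H\"older's inequality, the number of quadruples
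in $\cA_0\times\cA^3$ with a prescribed sum is at most
$E(\cA_0)^{1/4}E(\cA)^{3/4}\le K^{-3t+3}2^{3m}$. Choosing the position of
the entry and $t-4$ other entries first, we find at most
$tK^{-2t-1}2^{m(t-1)}\le\frac12K^{-t}2^{m(t-1)}$ such tuples.

(ii): We have $\ba_1\in\cA_l$ and $\ba_i\in\cA_{l'}$ for some $i$, where
$l,l'\ge1$ and $l'$ is not close to $l$.

\noindent
Fix $i$, $l$, $l'$ and the other $t-2$ entries. Then $\ba_1+\ba_i$ is
prescribed, so the possible $\ba_1$ lie in one coset of $U_l\cap U_{l'}$.
This gives at most
$t\Delta^2K^{t-2}\Delta^{-3}2^{m(t-1)}\le\frac12K^{-t}2^{m(t-1)}$ tuples.

(iii): We have $\ba_1\in\cA_l$ with $l\ge1$, and all entries lie in the
union $Y_l$ of the pieces $\cA_{l'}$ with $l'$ close to $l$.

\noindent
Given $\ba_1$, there are at most $|Y_l|^{t-2}$ such tuples. So it suffices
to show that $\nrm{Y_l}\le7\eps\log\Delta$. If $l'$ is close to $l$, then
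$\cA_{l'}$ meets at most $|U_{l'}|/|U_l\cap U_{l'}|\le K\Delta^3$ cosets of
$U_l$. Hence
\[
|Y_l+U_l|\le\Delta\cdot K\Delta^3\cdot K2^m\le\Delta^52^m/K .
\]
Put $j=\lceil5\log\Delta\rceil$. Since $\dim U_l\ge m-\log\Delta\ge j$, we
can choose a $j$-dimensional subspace $Q$ of $U_l$. The set $Y_l+U_l$ is a
union of cosets of $Q$, so $\nrm{Y_l/Q}\le1/K\le\eps$. As
$Y_l\subseteq\cA$, we also have
$\nrm{Y_l}-\nrm{Y_l/Q}\le\nrm{\cA}-\nrm{\cA/Q}\le\eps j$. Therefore
$\nrm{Y_l}\le\eps(j+1)\le7\eps\log\Delta$.
\end{proof}

From now on, $K$ is larger than a suitable absolute constant, $q$ is the
smallest even integer with $q\ge\log K$, and
\begin{equation}\label{par}
\lambda=100q,\qquad \eps=\frac1{C_1\lambda^2}.
\end{equation}
In particular $\eps\ge1/K$ and $\lambda^2\le1/\eps$. To a set of even size
$t\ge4$ we assign the \emph{mass} $\lambda^t2^{-m(t-1)}$; all other sets
have mass zero. We use the following notation.
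\begin{itemize}
\item $\Omega(Y)$ is the total mass of the subsets of $Y$ with sum $\zero$.
\item $\Omega^*(Y)$ is the contribution to $\Omega(Y)$ of the subsets with
at least $q$ elements.
\item $\Omega_Q(Y)$ is the total mass of the subsets of $Y$ with sum in
$Q\setminus\{\zero\}$, for a subspace $Q$.
\end{itemize}

\begin{cor}\label{mass}
If $m\ge K/\eps$, $\nrm{\cA}\le K$ and (\ref{noshrink}) holds, then
$\Omega^*(\cA)\le1/4$, and
\[
\Omega(\cA)-\Omega(\cA\setminus X)\le\tfrac12\lambda^2\nrm{X}+1
\qquad\text{for all }X\subseteq\cA .
\]
\end{cor}
\begin{proof}
A $t$-set that meets $X$ can be ordered in at least $(t-1)!$ ways with the
first entry in $X$. We have $t^{t-2}/(t-1)!\le e^t$, and
$e\lambda C_1\eps\log K\le1/10$ by (\ref{par}). So by
Proposition~\ref{tuples}, the $t$-subsets of $\cA$ with sum $\zero$ that
meet $X$ have total mass at most
\[
e^2\lambda^2\nrm{X}\,10^{2-t}+(\lambda/K)^t .
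\]
Summing over $t\ge4$ gives the second claim. For the first, take $X=\cA$,
sum over $t\ge q$, and use that $10^{-q}\le K^{-3}$ and that $K$ is large.
\end{proof}

\section{A reduction to a quotient space}\label{Squot}

We need a quotient in which three things hold at once: further factoring
does not shrink the set much, does not make holes much more likely, and
does not create many new subsets with sum $\zero$. To this end we define
\begin{align*}
\Phi(\cA)&=\min_{X\subseteq\cA}
\bigl(\lambda^2\nrm{X}+\Omega(\cA\setminus X)\bigr),\\
\Psi(\cA)&=\log p_\cA(0)+\Phi(\cA)-2\nrm{\cA}/\eps .
\end{align*}

\begin{defi}
A set $\cA\subseteq V$ is \emph{reduced} if
$\Psi(\cA/Q)\le\Psi(\cA)+\dim Q$ for all subspaces $Q$ of $V$.
\end{defi}

\begin{lem}\label{exist}
If $\nrm{\cA}\le K$, then $\cA/Q$ is reduced for some subspace $Q$ with
$\dim Q\le4K/\eps$.
\end{lem}
\begin{proof}
Choose $Q$ so that $\Psi(\cA/Q)-\dim Q$ is maximal. Then $\cA/Q$ is
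reduced, and $\dim Q\le\Psi(\cA/Q)-\Psi(\cA)$. For $\cA$ and all its
quotients, $\Phi$ lies between $0$ and $\lambda^2K$, and $\log p(0)$ lies
between $-2qK$ and $0$ by Lemma~\ref{jensen}. Hence
$\dim Q\le2qK+\lambda^2K+2K/\eps\le4K/\eps$.
\end{proof}

\begin{prop}\label{reduced}
Let $m\ge K/\eps$, and let $\cA\subseteq V$ be reduced with
$\nrm{\cA}\le K$. Then $\Omega^*(\cA)\le1/4$, and for every subspace $Q$ of
$V$ the following holds.
\begin{enumerate}
\item[(i)] $p(Q)\le2^{\dim Q}p(0)$.
\item[(ii)] There is a set $X\subseteq\cA$ such that the elements of
$\cA\setminus X$ are distinct modulo $Q$ and
\[
\tfrac12\lambda^2\nrm{X}+\Omega_Q(\cA\setminus X)\le\dim Q+1 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Put $\gamma=\nrm{\cA}-\nrm{\cA/Q}$. Let $X'\subseteq\cA/Q$ attain the
minimum in $\Phi(\cA/Q)$. Choose one preimage in $\cA$ of every element of
$(\cA/Q)\setminus X'$, and let $X$ consist of the elements of $\cA$ that are
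not chosen. Then $\nrm{X}=\nrm{X'}+\gamma$, and
\[
\Phi(\cA/Q)=\lambda^2(\nrm{X}-\gamma)+\Omega(\cA\setminus X)
+\Omega_Q(\cA\setminus X).
\]
So the inequality $\Psi(\cA/Q)-\Psi(\cA)\le\dim Q$ becomes
\begin{multline}\label{four}
\log\frac{p(Q)}{p(0)}
+\Bigl[\lambda^2\nrm{X}+\Omega(\cA\setminus X)-\Phi(\cA)\Bigr]\\
+\Omega_Q(\cA\setminus X)
+\Bigl(\frac2\eps-\lambda^2\Bigr)\gamma\ \le\ \dim Q .
\end{multline}
All four terms on the left are nonnegative: the first by Lemma~\ref{lift},
and the second by the definition of $\Phi$. The first term gives (i). The
last gives $\gamma\le\eps\dim Q$. As $Q$ was arbitrary, (\ref{noshrink})
holds and Corollary~\ref{mass} applies. It shows that
$\Omega^*(\cA)\le1/4$. Since $\Phi(\cA)\le\Omega(\cA)$, it also shows that
the second term in (\ref{four}) is at least $\frac12\lambda^2\nrm{X}-1$.
This proves (ii).
\end{proof}

\section{An optimality result}\label{Sopt}

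In this section we prove (\ref{main}). In the next two propositions we
assume that $\cA\subseteq V$ is reduced, that $\nrm{\cA}\le K$, and that
$\dim V\ge m\ge K/\eps$. By (\ref{par}) and Lemma~\ref{jensen}, the bound
in (\ref{exc}) then satisfies
\begin{equation}\label{small}
2^{q+2-m}\le\tfrac14\,2^{-2qK}\le\tfrac14\,p(0).
\end{equation}

The main step is to extend Proposition~\ref{reduced}(i) to anchored
subspaces.

\begin{prop}\label{anch}
Every anchored subspace $S$ satisfies $p(S)\le16^{\dim S}p(0)$.
\end{prop}
\begin{proof}
It suffices to prove this for an anchored subspace $S$ for which
$p(S)16^{-\dim S}$ is maximal. Put $s=\dim S$ and $Q=\pi(S)$; note that
$s\ge q-1\ge3$ and $\dim Q=s-1$. Let $\mu$ be the distribution of $L$ under
$P_S$, conditional on $\cH$. If $R$ is an $S$-circuit of size $t$, then
$p(S_R)\le16^{t-2}p(S)$, by Lemma~\ref{circ}(ii) and the choice of $S$. So
Lemma~\ref{circ}(iii) gives
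\begin{equation}\label{muR}
\mu(R\subseteq N_2)\le2\cdot48^t\,2^{-m(t-1)} .
\end{equation}

Let $X$ be the set given for $Q$ by Proposition~\ref{reduced}(ii). Let
$\mathcal R$ be the family of $S$-circuits $R$ with
$\pi(R)\cap X=\emptyset$. No member of $\mathcal R$ has size two. Indeed,
if $\{\ba+\be_i,\ba'+\be_j\}\in\mathcal R$, then $\ba+\ba'\in Q$, so
$\ba=\ba'$ by the choice of $X$. Then $\be_i+\be_j$ is a nonzero vector of
$S\cap T$, which is impossible since $q\ge4$. Define
\[
D=\{\bb\in N_2\mid\pi(\bb)\in X\}\ \cup
\bigcup_{R\in\mathcal R,\ R\subseteq N_2}R .
\]
This set depends only on $f_1,\dots,f_{m-2}$, and it meets every
$S$-circuit contained in $N_2$.

We first bound the expected size of $D$. By symmetry, under $\mu$ the vector
$L(\bb)$ is uniformly distributed over the nonzero vectors for every
$\bb\in\cB$. Hence $\mu(\bb\in N_2)=3/(2^m-1)\le4\cdot2^{-m}$. Next, let
$R\in\mathcal R$ have size $t$. By Lemma~\ref{circ}(ii), $\pi(R)$ is a
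$t$-subset of $\cA\setminus X$ with sum in $Q$, and $t\ge q$ if this sum is
$\zero$. Each $t$-subset arises from at most $q^t$ circuits, and
$2t(48q)^t\le\lambda^t$. So (\ref{muR}) and Proposition~\ref{reduced} give
\[
\mathbb{E}_\mu|D|\le4q\nrm{X}+\Omega_Q(\cA\setminus X)+\Omega^*(\cA)
\le s+1 .
\]
Since $p(S)\ge p(0)$ by Lemma~\ref{lift}, it follows from (\ref{exc}) and
(\ref{small}) that $L$ is exceptional with $\mu$-probability at most $1/4$.
By Markov's inequality, with $\mu$-probability at least $1/4$ the map $L$ is
not exceptional and $|D|\le2s+2$.

Now fix $f_1,\dots,f_{m-2}$ with these two properties, and fix $f_m$. Under
$\mu$, the remaining function $f_{m-1}$ is then a uniformly random solution
of the system
\[
f_{m-1}=0\text{ on }S,\qquad f_{m-1}=1\text{ on }N_2\cap\ker f_m .
\]
The function $\sigma$ solves this system and equals $1$ on $D$. So
$f_{m-1}=1$ on $D$ with probability at least $2^{-|D|}$. In that case $N_1$
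is disjoint from $D$, and therefore contains no $S$-circuit. By
Lemma~\ref{circ}(i), no subset of $N_1$ has its sum in $S\setminus S^-$;
that is, $\one\notin S^-+\spn{N_1}$. Applying Lemma~\ref{lift} to $S^-$ and
$\bw=\one$, we obtain
\[
p(S^-)\ge\tfrac14\,2^{-2s-2}\,p(S).
\]
On the other hand, Lemma~\ref{convert} and Proposition~\ref{reduced}(i) give
$p(S^-)\le p(Q)\le2^{s-1}p(0)$. Hence
$p(S)\le2^{3s+3}p(0)\le16^sp(0)$.
\end{proof}

\begin{prop}\label{upper}
We have $p(\spn{\one})\le\frac32\,p(0)$.
\end{prop}
\begin{proof}
The subspace $S=\spn{\one}$ is admissible, with $S^-=\{\zero\}$. By
Lemma~\ref{lift}, Lemma~\ref{circ}(i), (\ref{exc}) and (\ref{small}),
\begin{align*}
p(S)-p(0)&\le P_S\bigl(\cH\text{ and }\one\in\spn{N_1}\bigr)\\
&\le\tfrac14\,p(0)+\sum_RP_S(\cH\text{ and }R\subseteq N_2),
\end{align*}
where $R$ runs over the $S$-circuits. Let $R$ be such a circuit, of size
$t$. Then $\pi(\Sigma R)=\zero$. By Lemma~\ref{circ}(ii), $\pi(R)$ is a
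subset of $\cA$ of even size $t\ge q$ with sum $\zero$, and $S_R$ is
anchored of dimension $t-1$. By Lemma~\ref{circ}(iii) and
Proposition~\ref{anch}, the term for $R$ is at most
$48^t2^{-m(t-1)}p(0)$. Each $t$-subset of $\cA$ arises from at most $q^t$
circuits, so the sum is at most $\Omega^*(\cA)\,p(0)\le\frac14p(0)$.
\end{proof}

We now come to the main result.

\begin{theo}\label{thm}
There is an absolute constant $c>0$ such that for all $r$ and $m$ with
$\ell=\min(m,r-m)\ge2$, we have
\[
c\,\frac{2^m\,\ell}{(\log\ell)^2}\le F(r,m)\le2^mr .
\]
\end{theo}
\begin{proof}
The upper bound is the random-coding bound of \cite{HT2}. There are at most
$2^{rm}$ matrices $M$ of rank $m$, and for each of them, $2^mr$ independent
random vectors $\ba$ all fail to give weight one with probability
$(1-m2^{-m})^{2^mr}\le e^{-rm}$.

For the lower bound, Corollary~\ref{quot} allows us to assume that $\ell$
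is large. Put $K=c_0\ell/(\log\ell)^2$. By (\ref{par}), we can choose the
absolute constant $c_0>0$ so that $5K/\eps\le\ell$. Suppose that
$\cA\subseteq\F_2^r$ is generic with $\nrm{\cA}\le K$.

By Lemma~\ref{exist} and Corollary~\ref{quot}, some quotient $\cA'$ of
$\cA$ is reduced and generic in a space of dimension
$r'\ge r-4K/\eps\ge m+K/\eps$. Also $\nrm{\cA'}\le K$ and $m\ge K/\eps$. By
Lemma~\ref{jensen}, we have $2^{m-r'}<\frac14p_{\cA'}(0)$. So
Proposition~\ref{signal} gives
$p_{\cA'}(\spn{\one})>\frac32p_{\cA'}(0)$, which contradicts
Proposition~\ref{upper}. Hence $F(r,m)>K2^m$.
\end{proof}

In terms of decoding, the theorem has the following consequence.

\begin{cor}
For every $\delta\in(0,1/2]$ there is a constant $c_\delta>0$ such that the
following holds for all large $r$ and all $m$ with
$\delta r\le m\le(1-\delta)r$. Every collection of fewer than
$c_\delta2^mr/(\log r)^2$ parity checks for the Hamming code of codimension
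$r$ has a correctable stopping set of size $m$. On the other hand, every
binary linear code of codimension $r$ has a collection of at most $2^mr$
checks that resolves all correctable patterns of at most $m$ erasures.
\end{cor}
\begin{proof}
Let $H$ be a parity check matrix of the Hamming code with $r$ rows, and
write the collection as $\{\ba H\mid\ba\in\cA\}$. By Theorem~\ref{thm},
$\cA$ is not generic. So there is an $r\times m$ matrix $M$ of rank $m$ for
which no $\ba M$ with $\ba\in\cA$ has weight one. The columns of $M$ occur
in $H$, and their positions form the required set. The second statement is
the upper bound in Theorem~\ref{thm}.
\end{proof}

\section{Concluding remarks}\label{Sconc}

We have determined $F(r,m)$ up to a factor $O((\log r)^2)$ when $m/r$ is
bounded away from $0$ and~$1$. We expect that $F(r,m)$ is of order $2^mr$ in
this range, but our proof does not show this. One logarithm is lost because
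we consider $q\approx\log K$ holes at once; this is what makes
$\Omega^*(\cA)$ small in Corollary~\ref{mass}. The other is lost in
Proposition~\ref{tuples}, where Theorem~\ref{pfr} is applied with a
parameter that is a power of $K$.

The two terms in $\ell=\min(m,r-m)$ play different roles. The $r-m$ spare
dimensions are spent in Lemma~\ref{exist}. For small $r-m$ the method
therefore gives little, and it would be interesting to know whether
$F(r,m)$ is of order $2^mr$ as soon as $r-m$ exceeds $\log r$. The condition
on $m$ reflects that a random set of many more than $m2^m$ points leaves no
holes under a typical map. To approach the random-coding bound for $r$ much
larger than $m$, one would have to find very atypical maps, and this seems
to require a different idea.

\begin{thebibliography}{99}
\bibitem{AA} R. Ahlswede and H. Aydinian, On generic erasure correcting sets
and related problems, \emph{IEEE Trans. Inform. Theory} 58 (2012);
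arXiv:1108.1161.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds
for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).
\bibitem{Di} C. Di, D. Proietti, I.E. Telatar, T.J. Richardson and R.L.
Urbanke, Finite-length analysis of low-density parity-check codes on the
binary erasure channel, \emph{IEEE Trans. Inform. Theory} 48 (2002).
\bibitem{GGMT} W.T. Gowers, B. Green, F. Manners and T. Tao, On a conjecture
of Marton, \emph{Ann. of Math.} 201 (2025).
\bibitem{HT1} H.D.L. Hollmann and L.M.G.M. Tolhuizen, On parity check
collections for iterative erasure decoding that correct all correctable
erasure patterns of a given size, \emph{IEEE Trans. Inform. Theory} 53
(2007); arXiv:cs/0507068.
\bibitem{HT2} H.D.L. Hollmann and L.M.G.M. Tolhuizen, Generic erasure
correcting sets: bounds and constructions, \emph{J. Combin. Theory Ser. A}
113 (2006); see also arXiv:cs/0606026.
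\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for
forbidden intersections problems, \emph{Adv. Math.} 445 (2024).
\bibitem{Lov} S. Lovett, The analytic rank of tensors and its applications,
\emph{Discrete Analysis} (2019).
\bibitem{SV} M. Schwartz and A. Vardy, On the stopping distance and the
stopping redundancy of codes, \emph{IEEE Trans. Inform. Theory} 52 (2006).
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.
\bibitem{WA} J.H. Weber and K.A.S. Abdel-Ghaffar, Stopping set analysis for
Hamming codes, \emph{Proc. IEEE Information Theory Workshop}, 2005.
\end{thebibliography}
\end{document}
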